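\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\sph}{\widehat{\mathbb R^n}}
\newcommand{\mr}{\mathcal R}
\newcommand{\ls}{\lesssim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title{\Large\bf Reflections over outward cusps via a convex inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Koskela and Zhu on Sobolev extension from polynomial cusps by reflections. Both of its ranges of exponents come from one construction, a conjugate of the inversion in a convex domain. The construction also settles the borderline case.
\end{abstract}

\section{Introduction}

Let $1\le q\le p<\infty$. A $(p,q)$-extension domain is a domain $\Omega\subset\rn$ whose $W^{1,p}$-functions extend to $W^{1,q}$-functions on $\rn$ with control of the norm. One can take $q=p$ for Lipschitz domains \cite{Stein} and for the $(\epsilon,\delta)$-domains of Jones \cite{Jones}. An outward cusp forces $q<p$, and the exact loss was determined by Maz'ya and Poborchi, see \cite{MP}.

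The most direct way to extend a function is to compose it with a reflection. In the plane this was done by Gol'dshtein, Latfullin and Vodop'yanov \cite{GLV} for quasidisks, by Gol'dshtein and Sitnikov \cite{GS} for cusps, and by Koskela, Pankka and Zhang \cite{KPZ} for Jordan extension domains. Koskela and Zhu \cite{KZ} treated cusps in dimension $n\ge3$, which is our setting throughout.

Write $z=(t,x)\in\mathbb R\times\mathbb R^{n-1}$. For $s>1$, put
\begin{equation}\label{cusp}
\Omega^s:=\{(t,x):0<t\le1,\ |x|<t^s\}\cup B((2,0),\sqrt2),\qquad \gamma:=1+(n-1)s .
\end{equation}
A \emph{reflection} over the boundary of a bounded domain $\Omega$ is a homeomorphism $\mr$ of $\sph=\rn\cup\{\infty\}$ that fixes $\partial\Omega$ pointwise and interchanges $\Omega$ and $\sph\setminus\overline\Omega$. It \emph{induces a bounded linear extension operator} from $W^{1,p}(\Omega)$ to $W^{1,q}(\rn)$ if, for some open set $U\supset\partial\Omega$, some constant $C$ and all $u\in W^{1,p}(\Omega)$, the function $v$ equal to $u$ in $\Omega$ and to $u\circ\mr$ outside $\overline\Omega$ represents an element of $W^{1,q}(U)$ and
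\begin{equation}\label{goal}
\|v\|_{W^{1,q}(U)}\le C\|u\|_{W^{1,p}(U\cap\Omega)} .
\end{equation}
Multiplying $v$ by a cut-off function then gives an extension to $\rn$. We reprove the main theorem of \cite{KZ}.

\begin{thm}[Koskela--Zhu]\label{main}
Let $n\ge3$ and $s>1$. There are reflections $\mr_1$ and $\mr_2$ over $\partial\Omega^s$, independent of $p$ and $q$, such that $\mr_i$ induces a bounded linear extension operator from $W^{1,p}(\Omega^s)$ to $W^{1,q}(\rn)$ in the range $(i)$ below:
\begin{align*}
&(1)\qquad \frac{\gamma}{n}<p<\infty, && 1\le q<\frac{np}{\gamma};\\
&(2)\qquad \frac{\gamma}{2+(n-2)s}<p<\infty, && 1\le q<\frac{\gamma p}{\gamma+(s-1)p}.
\end{align*}
\end{thm}

In \cite{KZ} the two reflections are built and estimated separately. They are prescribed on five regions near the tip, an $n\times n$ differential is computed on each region, and the continuation to $\sph$ is left to the reader. Later, Gol'dshtein and Ukhlov \cite{GU} obtained range (1), with explicit norm bounds, for homogeneous spaces on a cusp inside a ball, by reflecting the polar angle. Their map is defined only in that ball and does not give range (2).

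Our starting point is that for $s=1$ the domain \eqref{cusp} is convex, so that it has an explicit global reflection, the inversion $\sigma$. We carry $\Omega^1$ onto $\Omega^s$ by a homeomorphism $\Phi$ that changes only $|x|$, and take
\[
\mr=\Phi\circ\sigma\circ\Phi^{-1}.
\]
This is automatically a reflection of all of $\sph$. Its differential is controlled by one triangular $2\times2$ matrix and one ratio of radii. Outside $\Omega^1$ we are free to choose a factor $w$ by which $\Phi$ compresses radial distances, and the resulting cost in the $q$-energy is at most a constant times $w^{n-1-q}$. The choice $w=1$ gives (1), and $w\sim|z|^{s-1}$ gives (2).

Several ingredients are known. Conjugating an inversion is the classical way to produce quasiconformal reflections \cite{Ahlfors}, and Zhu \cite{Zhu} used it for planar $(p,q)$-extension. The map $(t,x)\mapsto(t,t^{s-1}x)$ of a cone onto a cusp is standard in embedding theorems \cite{GG}, and global maps that flatten cusps are studied in \cite{IOZ}. As in \cite{KZ}, we pass from pointwise to norm estimates by H\"older's inequality and approximation. That step is the elementary half of Ukhlov's criterion for composition operators \cite{Ukhlov}, and we carry it out directly.

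The bounds for $q$ in (1) and (2) both equal $n-1$ when $p=(n-1)\gamma/n$. Maz'ya and Poborchi showed that extension remains possible at this point, thanks to a logarithmic gain. Koskela and Zhu asked whether a reflection can achieve this. A third choice of $w$ gives the answer, which to our knowledge is new.

\begin{thm}\label{border}
Let $n\ge3$, $s>1$ and $p=(n-1)\gamma/n$. Some reflection $\mr_3$ over $\partial\Omega^s$ induces a bounded linear extension operator from $W^{1,p}(\Omega^s)$ to $W^{1,n-1}(\rn)$.
\end{thm}

This is proved in Section \ref{sec:border}, which is not needed for Theorem \ref{main}.

\section{Preliminaries}

We write $a\ls b$ if $a\le Cb$ with $C$ independent of the point and of the function being extended, and $a\sim b$ if $a\ls b\ls a$. Statements about derivatives hold almost everywhere, and $|DF|$ is the operator norm. From real analysis we use the chain rule and the change of variables formula for locally bi-Lipschitz maps, and the description of $W^{1,q}$ by absolute continuity on lines, see \cite{EG}. Set
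\[
r:=|x|,\qquad t_+:=\max\{t,0\},\qquad \mu:=\min\{1,|t|+r\},\qquad c:=(2,0).
\]
Thus $\mu\sim|z|$ on bounded sets. The \emph{axis} is the line $\{r=0\}$. Functions of $(t,r)$ are also regarded as functions of $z$.

All our maps have the form $F(t,r\omega)=(T(t,r),P(t,r)\omega)$, where $\omega\in S^{n-2}$. We call the planar map $\widetilde F=(T,P)$ the \emph{profile} of $F$. Off the axis, in orthonormal cylindrical frames, $DF$ is block diagonal with blocks $D\widetilde F$ and $(P/r)I_{n-2}$. Hence
\begin{equation}\label{cyl}
|DF|=\max\{|D\widetilde F|,\,P/r\},\qquad |J_F|=|J_{\widetilde F}|\,(P/r)^{n-2}.
\end{equation}

Let $K:=\Omega^1$. The ball in \eqref{cusp} lies in the cone $\{r<t\}$ and is tangent to it along $t=1$, so $K$ is a convex subset of this cone. The domains $K$ and $\Omega^s$ coincide in $\{t>1\}$. In $\{t\le1\}$ they are given by $r<t_+$ and by $r<\psi(t)$ respectively, where
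\[
\psi(t):=\max\{t_+^{2s},\ 2-(2-t)^2\}^{1/2},\qquad t\le 1.
\]
This function equals $t_+^s$ for $t\le\frac12$, and it is positive and Lipschitz on $[\frac12,1]$. So $\psi$ is Lipschitz and $\psi(t)\sim t_+^s$. Also $\psi(t)\le t_+$ and $\psi(1)=1$.

Let $N(z):=\inf\{\lambda>0:z-c\in\lambda(K-c)\}$ be the Minkowski functional of $K$ about $c$. Define
\[
\sigma(z):=c+\frac{z-c}{N(z)^2},\qquad \sigma(c):=\infty,\qquad\sigma(\infty):=c,\qquad A:=\{1<N<2\}.
\]
We abbreviate $z^*:=\sigma(z)$, and let $r^*$ be the distance from $z^*$ to the axis.

\begin{lem}\label{inv}
The map $\sigma$ is a reflection over $\partial K$, equal to its own inverse and locally bi-Lipschitz on $\rn\setminus\{c\}$. On $A$ we have
\[
|D\sigma|\ls1,\qquad |J_\sigma|\sim1,\qquad |z^*|\sim|z|,\qquad r^*\sim r .
\]
\end{lem}

\begin{proof}
By convexity, $N$ is Lipschitz, $N(z)\sim|z-c|$, $K=\{N<1\}$ and $\partial K=\{N=1\}$. Since $N(z^*)=1/N(z)$, the map $\sigma$ is an involution and a reflection over $\partial K$. It is a Lipschitz involution of each shell $\{1/M\le N\le M\}$, hence bi-Lipschitz there. As $0\in\partial K$ is fixed, this gives the first three estimates. Finally, $r^*=r/N(z)^2$.
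\end{proof}

The next lemma is the usual approximation on star-shaped domains.

\begin{lem}\label{dense}
For $1\le p<\infty$, every $u\in W^{1,p}(\Omega^s)$ is a limit in $W^{1,p}(\Omega^s)$ of functions from $C_0^\infty(\rn)$.
\end{lem}

\begin{proof}
For $0<\lambda<1$, the dilation $d_\lambda(z)=c+\lambda(z-c)$ maps $\overline{\Omega^s}$ into $\Omega^s$. This is clear for the ball. When a point of the closed cusp moves towards $c$, its coordinate $t$ increases and $r$ does not, so it stays in the cusp until it enters the ball. Thus $u\circ d_\lambda$ is of class $W^{1,p}$ in a neighborhood of $\overline{\Omega^s}$, and we can approximate it by cutting off and mollifying. As $\lambda\to1$, we have $u\circ d_\lambda\to u$ in $W^{1,p}(\Omega^s)$ by the continuity of dilations in $L^p$.
\end{proof}

\section{Main Results}

\subsection{The reflection $\mr_w$ over $\partial\Omega^s$}

A \emph{weight} is a function $w(t,r)$ on the half-plane $\{r\ge0\}$, locally Lipschitz away from the origin, such that
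\begin{equation}\label{weight}
\mu^{s-1}\le w\le1,\qquad \partial_rw\ge0,\qquad |z|\,|Dw|\ls1 .
\end{equation}
In particular, $w=1$ where $|t|+r\ge1$. For Theorem \ref{main} we need only the weights $w=1$ and $w=\mu^{s-1}$. Define
\begin{equation}\label{f}
\Phi(t,r\omega):=(t,f(t,r)\omega),\qquad
f(t,r):=\begin{cases}
\psi(t)\,r/t, & t\le1,\ r<t_+,\\
\psi(t)+(r-t_+)\,w(t,r), & t\le1,\ r\ge t_+,\\
r, & t>1 .
\end{cases}
\end{equation}
The three expressions agree on the interfaces. Their gradients are bounded, by \eqref{weight} and because $\psi$ is Lipschitz. Hence $f$ is Lipschitz. In the three cases we have $\partial_rf=\psi(t)/t$, $\partial_rf\ge w$ and $\partial_rf=1$, so off the axis $\partial_rf$ is locally bounded away from zero. Moreover, $f(t,0)=0$ and $r-1\le f\le r$.

Therefore $\Phi$, with $\Phi(\infty):=\infty$, is a continuous bijection of $\sph$, hence a homeomorphism, and it is locally bi-Lipschitz off the axis. Since $f(t,t_+)=\psi(t)$ for $t\le1$, it maps $K$ onto $\Omega^s$. By Lemma \ref{inv},
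\[
\mr_w:=\Phi\circ\sigma\circ\Phi^{-1}
\]
is a reflection over $\partial\Omega^s$. It is its own inverse, it preserves the axis together with $\infty$, and it is locally bi-Lipschitz off the axis.

\begin{lem}\label{est}
For almost every $z\in A$,
\begin{gather}
|z|^{s-1}r\ls f(z)\ls w(z)\,r,\qquad \partial_rf(z)\ge w(z),\label{size}\\
|J_{\Phi\circ\sigma}(z)|\sim|z|^{\gamma-n},\qquad 1+|D\mr_w(\Phi(z))|\ls\frac1{\partial_rf(z)} .\label{der}
\end{gather}
\end{lem}

\begin{proof}
For $t>1$, \eqref{size} is trivial. For $t\le1$ we are in the second case of \eqref{f}, where $\partial_rf\ge w$. The upper bound for $f$ follows from $\psi(t)\ls\mu^{s-1}r\le wr$. The lower bound comes from the second term of $f$ if $r\ge2t_+$. Otherwise $t\sim r\sim|z|$, and it comes from the first term.

On $K$ we have $t\sim|z|$, and so $\partial_rf=f/r\sim|z|^{s-1}$ there. Apply this at $z^*\in K$. By \eqref{cyl} and Lemma \ref{inv},
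\[
|J_{\Phi\circ\sigma}(z)|\sim|z|^{(n-1)(s-1)}=|z|^{\gamma-n}
\qquad\text{and}\qquad
f(z^*)\sim|z|^{s-1}r\ls f(z).
\]
Since $\mr_w$ sends $\Phi(z)$ to $\Phi(z^*)$, its ratio $P/r$ in \eqref{cyl} is $f(z^*)/f(z)\ls1$. Its profile is $\widetilde\Phi\circ\widetilde\sigma\circ\widetilde\Phi^{-1}$. Here $D\widetilde\Phi$ is bounded, $D\widetilde\sigma$ is bounded on $A$, and
\[
(D\widetilde\Phi)^{-1}=\frac1{\partial_rf}\begin{pmatrix}\partial_rf&0\\-\partial_tf&1\end{pmatrix}
\]
has norm $\ls1/\partial_rf$ because $f$ is Lipschitz. For the same reason $1\ls1/\partial_rf$. Now \eqref{cyl} gives the last estimate.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{prop}\label{crit}
Let $w$ be a weight, let $1\le q<p<\infty$, and put $\Theta:=(\partial_rf)^{1-q}(f/r)^{n-2}$. If
\begin{equation}\label{I}
I:=\int_A\Theta^{\frac p{p-q}}\,|z|^{-\frac{(\gamma-n)q}{p-q}}\,dz<\infty,
\end{equation}
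then $\mr_w$ induces a bounded linear extension operator from $W^{1,p}(\Omega^s)$ to $W^{1,q}(\rn)$.
\end{prop}

\begin{proof}
We prove \eqref{goal} for the open set $U:=\Phi(\{N<2\})=\overline{\Omega^s}\cup\Phi(A)$. First let $u\in C_0^\infty(\rn)$, put $g:=|u|+|Du|$, and set $v=u$ on the null set $\partial\Omega^s$. Then $v$ is locally Lipschitz off the axis, since $u$ and $u\circ\mr_w$ are, and they agree on $\partial\Omega^s$. By \eqref{cyl}, $|J_\Phi|=\partial_rf\cdot(f/r)^{n-2}$. A change of variables, \eqref{der} and H\"older's inequality give
\begin{align*}
\int_{\Phi(A)}(|v|+|Dv|)^q
&\ls\int_A g(\Phi(z^*))^q\,\Theta(z)\,dz\\
&\le I^{1-\frac qp}\Big(\int_A g(\Phi(z^*))^p\,|z|^{\gamma-n}\,dz\Big)^{\frac qp}
\ls\Big(\int_{\Omega^s}g^p\Big)^{\frac qp}.
\end{align*}
The last step is the change of variables $\Phi\circ\sigma\colon A\to\Omega^s$, whose Jacobian is estimated in \eqref{der}. The integral of $(|v|+|Dv|)^q$ over $\Omega^s$ has the same bound, by H\"older's inequality. Since $n\ge3$, almost every line in each coordinate direction misses the axis, and $v$ is locally absolutely continuous on such lines. Hence $v\in W^{1,q}(U)$ and \eqref{goal} holds.

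For general $u\in W^{1,p}(\Omega^s)$, Lemma \ref{dense} provides $u_i\in C_0^\infty(\rn)$ converging to $u$ in $W^{1,p}(\Omega^s)$ and almost everywhere. By linearity and \eqref{goal}, the corresponding functions $v_i$ converge in $W^{1,q}(U)$. They also converge to $v$ almost everywhere, because $\mr_w=\mr_w^{-1}$ preserves null sets. So $v\in W^{1,q}(U)$, and \eqref{goal} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In both ranges $q<p$. Take $w=\mu^b$ with $b=0$ or $b=s-1$. By \eqref{size} and $q\ge1$,
\[
\Theta\ls w^{n-1-q}\sim|z|^{b(n-1-q)}\qquad\text{on }A .
\]
As $A$ is bounded, \eqref{I} holds if $b(n-1-q)p-(\gamma-n)q>-n(p-q)$, that is, if
\[
\gamma q<\big(n+b(n-1-q)\big)\,p .
\]
For $b=0$ this reads $\gamma q<np$, which is the bound in (1). For $b=s-1$ it reads $\gamma q<(\gamma-(s-1)q)p$, which is the bound in (2). By Proposition \ref{crit}, these two weights give $\mr_1$ and $\mr_2$.
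\end{proof}

\subsection{Proof of Theorem \ref{border}}\label{sec:border}

For $q=n-1$ the size of $w$ cancels in the estimate above. The gain comes instead from letting $w$ grow quickly in $r$.

\begin{proof}[Proof of Theorem \ref{border}]
Let $q=n-1$, so that $q/p=n/\gamma$. Then
\[
I=\int_AQ^{\frac{(n-2)\gamma}{\gamma-n}}\,\frac{dz}{|z|^n},\qquad\text{where } Q:=\frac f{r\,\partial_rf}.
\]
The exponent of $Q$ exceeds $1$. Fix $m\in(1,2)$ below it, and write $\rho:=|t|+r\sim|z|$. Since $Q\ls1$ by \eqref{size}, it is enough to find a weight for which $Q^m|z|^{-n}$ is integrable over $A\cap\{\rho<1\}$. Put $\delta:=(s-1)/3$, $w(0,0):=0$, and elsewhere
\[
\ell:=\log\frac1\mu,\qquad h:=\sqrt{1+\ell^2|t|/\rho},\qquad w:=e^{-\delta(\ell+h-1)} .
\]
From $1\le h\le1+\ell$ we get $\mu^{2\delta}\le w\le\mu^\delta$. In particular $w=1$ for $\rho\ge1$. Now let $\rho<1$. Then $|D\ell|+|Dh|\ls(1+\ell)^2/\rho$, whence $|z||Dw|\ls\rho^\delta(1+\ell)^2\ls1$. Next, $\partial_r\ell=-1/\rho$ and $\partial_r(h^2)\le-(h^2-1)/\rho$, so that $\partial_rh\le-(h-1)/(2\rho)$. Thus
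\[
\frac{\partial_rw}{w}\ge\frac{\delta(1+h)}{2\rho}\ge\frac{\delta(1+\ell)}{2\rho}\sqrt{\frac{|t|}\rho},
\]
and $w$ is a weight.

On $A\cap\{\rho<1\}$ we have $f=\psi+(r-t_+)w$ and $\partial_rf=w+(r-t_+)\partial_rw$. Moreover, $\psi/(rw)\ls\rho^{s-1-2\delta}=\rho^\delta\ls1/(1+\ell)$. Comparing $f$ and $\partial_rf$ term by term, we find
\[
Q\le\frac{\psi}{rw}+\frac w{r\,\partial_rw}\ls\frac1{1+\ell}\cdot\frac\rho r\cdot\sqrt{\frac\rho{|t|}} .
\]
In polar coordinates, with $\tau=|z|$, this yields
\[
\int_{A\cap\{\rho<1\}}Q^m\frac{dz}{|z|^n}
\ls\int_0^1\frac{d\tau}{\tau\,(1+\log\frac1\tau)^m}\int_{S^{n-1}}r^{-m}|t|^{-m/2}\,d\mathcal H^{n-1}.
\]
The first factor is finite because $m>1$, and the second because $m<2\le n-1$. By Proposition \ref{crit}, we may take $\mr_3:=\mr_w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L. V. Ahlfors, Quasiconformal reflections, Acta Math. 109 (1963), 291--301.

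\bibitem{EG} L. C. Evans and R. F. Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, 1992.

\bibitem{GG} V. Gol'dshtein and L. Gurov, Applications of change of variables operators for exact embedding theorems, Integral Equations Operator Theory 19 (1994), 1--24.

\bibitem{GLV} V. Gol'dshtein, T. Latfullin and S. Vodop'yanov, Criteria for extension of functions of the class $L^1_2$ from unbounded plane domains, Siberian Math. J. 20 (1979), 298--301.

\bibitem{GS} V. Gol'dshtein and V. Sitnikov, Continuation of functions of the class $W^1_p$ across H\"older boundaries (Russian), Trudy Sem. S. L. Soboleva 1 (1982), 31--43.

\bibitem{GU} V. Gol'dshtein and A. Ukhlov, Sobolev $(p,q)$-extension operators and Neumann eigenvalues, arXiv:2411.15932.

\bibitem{IOZ} T. Iwaniec, J. Onninen and Z. Zhu, Creating and flattening cusp singularities by deformations of bi-conformal energy, J. Geom. Anal. 31 (2021), 2331--2353.

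\bibitem{Jones} P. W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, Acta Math. 147 (1981), 71--88.

\bibitem{KPZ} P. Koskela, P. Pankka and Y. R.-Y. Zhang, Ahlfors reflection theorem for $p$-morphisms, arXiv:1912.09200.

\bibitem{KZ} P. Koskela and Z. Zhu, Sobolev extensions via reflections, J. Math. Sci. 268 (2022), 376--401. Our comments refer to the version arXiv:1812.09037.

\bibitem{MP} V. G. Maz'ya and S. V. Poborchi, Differentiable Functions on Bad Domains, World Scientific, 1997.

\bibitem{Stein} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

\bibitem{Ukhlov} A. Ukhlov, On mappings generating the embeddings of Sobolev spaces, Siberian Math. J. 34 (1993), 165--171.

\bibitem{Zhu} Z. Zhu, Sobolev extension on $L^p$-quasidisks, arXiv:2105.13758.

\end{thebibliography}

\end{document}
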